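# A Gaussian sequence model for large Toeplitz covariance matrices, valid for any number of repeated observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The data are $n\ge2$ independent centered Gaussian vectors of dimension $p$. Their covariance matrix is Toeplitz, with a positive spectral density $f$ of Hölder smoothness $\alpha>1/2$. We prove that, as $p\to\infty$ and uniformly in $n$, this experiment is asymptotically equivalent in Le Cam's sense to $p$ independent Gaussian variables with known variances. The means are Fourier coefficients of the log-spectral density, taken after an explicit change of frequency of size $1/p$ that depends on $f$. This change of frequency cannot be omitted.

We then settle the conjecture of Cai, Ren and Zhou on the equivalence of repeated observations with Gaussian white noise. White noise is asymptotically at least as informative as the sample for every $n$. The two are equivalent if and only if $n=o(p^\kappa)$, where $\kappa=\min\{2\alpha-1,(4\alpha-1)/3\}$. For exponentially decreasing covariances we compute their Le Cam distance up to $o(1)$. It vanishes if and only if $\ln n=o(p^{2/3})$.

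As an application, we obtain sharp minimax tests of an arbitrary smooth Toeplitz null hypothesis.

**Key Words:** Toeplitz matrix, high-dimensional data, Le Cam distance, asymptotic equivalence, variance-stabilizing transformation, Christoffel–Darboux kernel, sharp asymptotics.

**MSC:** 62B15, 62M15, 62G20, 62G10.

## 1 Introduction

Many data sets consist of independent recordings of one stationary signal: the snapshots of a sensor array, the trials of a physiological experiment, or the residual curves left by a fitted model. Either the number of recordings or their length may be much larger than the other. Minimax rates and sharp constants for such data are usually derived one decision problem at a time. An equivalence with a Gaussian shift model treats all problems with bounded loss at once. We construct such a model without assuming any relation between the two sizes.

Let $X_1,\dots,X_n$, $n\ge2$, be independent with law $\mathcal N_p(0,T_p(f))$, where
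$$T_p(f)=[\sigma_{|j-k|}]_{1\le j,k\le p},\qquad f(x)=\sigma_0+2\sum_{j\ge1}\sigma_j\cos(jx).$$
We call $f$ the spectral density, omitting the factor $1/(2\pi)$, and denote this experiment by $\mathsf X_{n,p}$.

For $M>1$, let $\mathcal H(\alpha,M)$ be the set of even $2\pi$-periodic functions $f\ge1/M$ such that
$$\|f\|_{C^\alpha}:=\|f\|_\infty+\sup_{x\ne y}\frac{|f^{(k)}(x)-f^{(k)}(y)|}{|x-y|^{\alpha-k}}\le M,\qquad k=\lceil\alpha\rceil-1 .$$
We also use the two ellipsoids of Butucea and Zgheib [5], with a lower bound on $f$:
$$\mathcal T_M(\alpha,L)=\Big\{f\ge\tfrac1M:\ \sigma_0=1,\ \sum_{j\ge1}j^{2\alpha}\sigma_j^2\le L\Big\},$$
$$\mathcal E_M(A,L)=\Big\{f\ge\tfrac1M:\ \sigma_0=1,\ \sum_{j\ge1}e^{2Aj}\sigma_j^2\le L\Big\}.$$
For $\alpha>1$ the first lies in a Hölder ball of exponent larger than $1/2$. The second lies in a Hölder ball of any exponent.

Nonparametric equivalence theory started with Brown and Low [2] and Nussbaum [18]. For one stationary series of smoothness $\alpha>1/2$, Golubev, Nussbaum and Zhou [12], together with [13], showed that $\mathsf X_{1,p}$ is asymptotically equivalent to white noise with drift $\ln f$. Pooling $n$ copies of that white noise gives the experiment
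$$\mathsf W_{n,p}:\qquad dZ(x)=\ln f(x)\,dx+2\sqrt{\frac{\pi}{np}}\;dW(x),\qquad x\in[-\pi,\pi].\tag{1}$$
Cai, Ren and Zhou [6], in their work on Toeplitz covariance estimation, conjectured that equivalence with white noise extends to repeated observations. Applying [12] to each vector multiplies the approximation error by $n$, so that argument covers only bounded or slowly growing $n$.

The evidence for the conjecture comes from particular problems. Estimation rates are given in [6] and [16]. Ermakov [9] found sharp minimax tests for $n=1$. Butucea and Zgheib [5] found them for repeated observations when $\alpha>1$ and $n=o(p^{2\alpha-1/2})$, and noted that their rates agree with the conjecture. On the other hand, a finite window contains fewer products at large lags than at small ones. This edge effect is known to matter for lattice fields [14], and here it occurs $n$ times.

A general Gaussian approximation for covariance experiments is due to Butucea, Meister and Rohde [4]. For $N$ observed coordinates, it requires the covariance to be well approximated in a linear space of dimension $K$ with $K^{10}\ln N=o(N)$. In our model $N=np$, and the number $p$ of parameters may be of the order of $N$.

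Two questions arise. For which $n$ is the conjecture true? Is there a Gaussian shift model that describes the sample for every $n$? We answer both.

### 1.1 Formalism of the comparison of experiments

Let $\mathsf A=(P_f)$ and $\mathsf B=(Q_f)$ be experiments with parameter set $\mathcal F$. Their deficiency and Le Cam distance are
$$\delta(\mathsf A,\mathsf B)=\inf_K\sup_{f\in\mathcal F}\|KP_f-Q_f\|_{TV},\qquad\Delta(\mathsf A,\mathsf B)=\max\{\delta(\mathsf A,\mathsf B),\delta(\mathsf B,\mathsf A)\}.$$
Here $K$ runs over Markov kernels, and total variation takes values in $[0,1]$; see [17]. For every prior and every loss with values in $[0,1]$,
$$\text{Bayes risk in }\mathsf A\ \le\ \text{Bayes risk in }\mathsf B+\delta(\mathsf A,\mathsf B),\tag{2}$$
and the same holds for minimax risks. Asymptotic equivalence means $\Delta\to0$.

Limits are taken as $p\to\infty$, with $n=n(p)\ge2$ arbitrary. We put $N=np$. The symbol $\lesssim$ hides constants that do not depend on $n$, $p$ or $f$, and $\Phi$ is the standard normal distribution function.

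The norms $\|\cdot\|_q$ and the Fourier coefficients $\hat g_j$ refer to $dm=dx/(2\pi)$ on $[-\pi,\pi]$. We write $\tilde g$ for the conjugate function of $g$, and $S_kg=\sum_{|j|<k}\hat g_je^{ijx}$. The real even trigonometric polynomials of degree less than $k$ form a space $\mathcal P_k$ of dimension $k$.

For a nonnegative quadratic form $Q$, let $\mathsf S(Q)$ be the experiment in which $Lh$ is observed in standard Gaussian noise, where $h$ is the parameter and $L$ is a linear map with $\|Lh\|^2=Q(h)$. Up to equivalence, it depends only on $Q$.

### 1.2 Overview of the results

Our main result is that $\mathsf X_{n,p}$ is asymptotically equivalent, uniformly in $n$, to the sequence model $\mathsf G_{n,p}$ defined in (5). Table 1 compares its range with that of white noise.

| Class | $\Delta(\mathsf X,\mathsf G)\to0$ | $\delta(\mathsf W,\mathsf X)\to0$ | $\Delta(\mathsf X,\mathsf W)\to0$ if and only if |
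|---|---|---|---|
| $\mathcal H(\alpha,M)$, $1/2<\alpha\le1$ | all $n$ | all $n$ | $n=o(p^{2\alpha-1})$ |
| $\mathcal H(\alpha,M)$ or $\mathcal T_M(\alpha,L)$, $\alpha>1$ | all $n$ | all $n$ | $n=o(p^{(4\alpha-1)/3})$ |
| $\mathcal E_M(A,L)$ | all $n$ | all $n$ | $\ln n=o(p^{2/3})$ |

*Table 1: Ranges of validity of the two Gaussian models.*

The proof has two main ingredients. The first is an explicit variance-stabilizing transformation for Toeplitz matrices that is accurate at all lags, including the last ones. The second is a local Gaussian approximation that places no restriction on $n$.

Section 2 defines the model and states the results for polynomial smoothness. Section 3 treats exponentially decreasing covariances, and Section 4 gives the application to testing. The theorems are proved in Section 5. All remaining proofs are in Section 6.

## 2 Equivalent Gaussian model and results for polynomially decreasing covariances

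At $f=1$ and lag $j\ge1$, the sample contains $n(p-j)$ uncorrelated products, so $\sigma_j$ is estimated with variance $1/(n(p-j))$. White noise assigns the variance $1/(np)$ to every such lag. We keep the exact variances and look for coordinates in which they remain valid at every $f$.

### 2.1 Variance-stabilizing transformation

Put $g=\ln S_pf$. This function depends only on the matrix $T_p(f)$. Define the change of frequency
$$\omega_f(x)=x+\frac{\tilde g(x)}p=x+\frac2p\sum_{k\ge1}\hat g_k\sin(kx).\tag{3}$$
For large $p$ it is an increasing diffeomorphism, by (7) below. Let $\Theta(f)=S_p(g\circ\omega_f^{-1})\in\mathcal P_p$. Its Fourier coefficients are
$$\theta_j(f)=\int g(x)\cos\big(j\omega_f(x)\big)\,\omega_f'(x)\,dm(x),\qquad0\le j<p.\tag{4}$$
With independent standard normal $\xi_j$, the Gaussian model is
$$\mathsf G_{n,p}:\qquad Y_0=\theta_0(f)+\sqrt{\frac2{np}}\,\xi_0,\qquad Y_j=\theta_j(f)+\frac{\xi_j}{\sqrt{n(p-j)}},\quad1\le j<p.\tag{5}$$

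The function $p\,\omega_f$ approximates the phase of the ratio between an orthogonal polynomial of degree $p$ and its reversal. Phases of this kind define the line spectral frequencies of speech coding, which are known to diagonalize the log-spectral distortion locally [11].

Let $\Lambda$ multiply the $j$-th Fourier coefficient by $(1-|j|/p)_+^{1/2}$. Then $\mathsf W_{n,p}$ and $\mathsf G_{n,p}$ are standard Gaussian shifts in the even part of $L_2(m)$, with means $\sqrt{N/2}\,\ln f$ and $\sqrt{N/2}\,\Lambda\Theta(f)$ respectively. The Fisher information of the sample in the direction $h$ is $\frac N2I_f(h)$, where
$$I_f(h)=\frac1p\big\|T_p(f)^{-1/2}T_p(h)T_p(f)^{-1/2}\big\|_F^2 .\tag{6}$$
We have $I_1(h)=\|\Lambda h\|_2^2$. Hence $I_f(h)\asymp\|\Lambda h\|_2^2$ when $f$ is bounded above and below.

Suppose that the parameter set lies in a Hölder ball of exponent $\alpha_0>1/2$, and fix $1/2<\beta<\min(\alpha_0,1)$. The bound $\|f-S_kf\|_\infty\lesssim k^{-\alpha_0}\ln k$ and Bernstein's inequality on dyadic blocks give $\|f-S_pf\|_{C^\beta}\to0$ uniformly. So there is $M'$ such that, for large $p$, both $f$ and $S_pf$ lie in $\mathcal H(\beta,M')$. We put
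$$\mathcal F_p=\mathcal H(\beta,M')\cap\mathcal P_p,\qquad\varepsilon=p^{-\beta}\ln p .$$
The set $\mathcal F_p$ is convex and compact.

**Proposition 1.** *For large $p$ and all $f\in\mathcal F_p$,*
$$\|f'\|_\infty\lesssim p\varepsilon,\qquad\|\omega_f'-1\|_\infty\lesssim\varepsilon,\qquad\sup_x|\omega_f(x)-x|\lesssim1/p .\tag{7}$$
*For every bounded real even function $h$,*
$$\Big|I_f(h)^{1/2}-\big\|\Lambda\big((h/f)\circ\omega_f^{-1}\big)\big\|_2\Big|\lesssim\varepsilon\|h\|_2 .\tag{8}$$
*For $h,k\in\mathcal P_p$, the derivatives of $\Theta$ satisfy*
$$\big\|D\Theta_fh-S_p\big((h/f)\circ\omega_f^{-1}\big)\big\|_2\lesssim\varepsilon\|h\|_2,\tag{9}$$
$$\|D^2\Theta_f(h,k)\|_2\lesssim\|h\|_\infty\|k\|_\infty .\tag{10}$$

Thus $\Lambda\Theta$ is nearly an isometry from the Fisher metric to a Euclidean one. The next proposition shows that the Fisher metric determines the local experiment.

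**Proposition 2.** *Let $n\ge1$, $f_0\in\mathcal F_p$ and $0<\rho\le1/(2M')$. Over the set of $f=f_0+h\in\mathcal F_p$ with $\|h\|_\infty\le\rho$,*
$$\Delta\big(\mathsf X_{n,p},\mathsf S(\tfrac N2I_{f_0})\big)\lesssim\big(\sqrt N\rho^2+\rho^{1-1/(2\beta)}\big)\ln p .$$

### 2.2 Asymptotic equivalence and the sharp range of white noise

**Theorem 1.** *Let $\alpha>1/2$ and $M>1$. There are $C,c>0$ such that, over $\mathcal H(\alpha,M)$ and for all large $p$,*
$$\sup_{n\ge2}\Delta(\mathsf X_{n,p},\mathsf G_{n,p})\le Cp^{-c}.$$

The bound passes to subsets of the parameter set. In particular it holds over $\mathcal T_M(\alpha,L)$ for $\alpha>1$, and over $\mathcal E_M(A,L)$.

One half of the conjecture of [6] is also true for every $n$.

**Theorem 2.** *Under the assumptions of Theorem 1, there are $C,c>0$ such that $\sup_{n\ge2}\delta(\mathsf W_{n,p},\mathsf X_{n,p})\le Cp^{-c}$.*

So every lower bound for a bounded loss that is proved in the model (1) holds asymptotically for the sample, whatever $n$ is. The other half of the conjecture has a threshold. Put
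$$\kappa=\min\Big\{2\alpha-1,\ \frac{4\alpha-1}3\Big\}.$$

**Theorem 3.** *Let the parameter set be $\mathcal H(\alpha,M)$ with $\alpha>0$, or $\mathcal T_M(\alpha,L)$ with $\alpha>1$.*

**Lower bound.** *If $\liminf n/p^\kappa>0$, then $\liminf\delta(\mathsf X_{n,p},\mathsf W_{n,p})>0$. If $n/p^\kappa\to\infty$, then $\delta(\mathsf X_{n,p},\mathsf W_{n,p})\to1$.*

**Upper bound.** *If $n/p^\kappa\to0$, then $\Delta(\mathsf X_{n,p},\mathsf W_{n,p})\to0$.*

The exponent changes form at $\alpha=1$. For $\alpha\le1$, equivalence fails as soon as one covariance at a lag of order $p$ becomes detectable. For $\alpha>1$ it fails earlier, because the small relative losses $j/p$ accumulate over the lags $j\lesssim N^{1/(2\alpha+1)}$.

Note that $\kappa<2\alpha-1/2$. In part of the range of [5], the sharp testing constants are therefore those of white noise, although the distance between the two experiments tends to $1$.

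## 3 Exponentially decreasing covariances

Over $\mathcal E_M(A,L)$, about $(\ln N)/(2A)$ lags are informative. The cutoff is abrupt enough to determine the Le Cam distance itself.

**Theorem 4.** *Let $A,L>0$ and $M>1$. Over $\mathcal E_M(A,L)$, uniformly in $n\ge2$,*
$$\Delta(\mathsf X_{n,p},\mathsf W_{n,p})=2\,\Phi\left(\frac{(\ln n)^{3/2}}{\sqrt{192A^3}\;p}\right)-1+o(1).$$

The formula involves neither $L$ nor $M$. The conjecture holds over this class exactly when $\ln n=o(p^{2/3})$.

## 4 Application to testing and extensions

The testing problem of [5] can now be solved around any smooth null hypothesis, with separation measured on the log-spectral scale. Let $\alpha>1$, and let $\ln f_0$ be even and belong to the periodic Sobolev space $H^\alpha$. We test $f=f_0$ against
$$\ln\frac f{f_0}=2\sum_{j\ge1}v_j\cos(jx),\qquad\sum_{j\ge1}j^{2\alpha}v_j^2\le L,\qquad\sum_{j\ge1}v_j^2\ge\psi^2 .$$
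Let $\gamma$ be the infimum, over randomized tests, of the type I error probability plus the maximal type II error probability. Put
$$b^2(\psi)=(2\alpha+1)(4\alpha+1)^{-1-\frac1{2\alpha}}L^{-\frac1{2\alpha}}\,\psi^{4+\frac1\alpha}.$$

**Corollary 1.** *If $np\,b(\psi)\asymp1$ and $p\psi^{1/\alpha}\to\infty$, then $\gamma=2\Phi(-np\,b(\psi)/2)+o(1)$.*

The constant does not depend on $f_0$. The conditions allow every $n\ge2$ with $n=o(p^{2\alpha-1/2})$, including values for which the sample is not equivalent to white noise.

The change of frequency (3) is only of size $1/p$, but Theorem 1 is false without it. Let $\mathsf G^0_{n,p}$ be the model (5) with $\omega_f(x)$ replaced by $x$.

**Proposition 3.** *If $\alpha>1/2$ and $n\ge p^{2\alpha}$, then $\liminf\Delta(\mathsf X_{n,p},\mathsf G^0_{n,p})>0$ over $\mathcal H(\alpha,M)$.*

We have not optimized the exponent $c$ in Theorem 1. That theorem does not cover Hölder smoothness $\alpha\le1/2$, Sobolev ellipsoids with $\alpha\le1$, or spectral densities with zeros.

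## 5 Proofs

We use four elementary facts on Gaussian shifts.

**(G1)** Moving the mean of a standard Gaussian shift by a vector of norm $\eta$ changes its law by at most $\eta$ in total variation.

**(G2)** If $Q_1\ge Q_2$, then $\delta(\mathsf S(Q_1),\mathsf S(Q_2))=0$. One applies a contraction and adds independent noise.

**(G3)** Let $Q_1,Q_2$ be positive definite forms in finite dimension, and let $1-\lambda_j$ be the eigenvalues of $Q_2$ relative to $Q_1$. Writing $\mathsf S(Q_i)$ as $\mathcal N(h,Q_i^{-1})$ gives
$$\Delta(\mathsf S(Q_1),\mathsf S(Q_2))\le\|\mathcal N(0,Q_1^{-1})-\mathcal N(0,Q_2^{-1})\|_{TV}\lesssim\Big(\sum\lambda_j^2\Big)^{1/2}.$$
If $\max|\lambda_j|\to0$ and $\sum\lambda_j^2=O(1)$, the log-likelihood ratio is asymptotically normal with variance $\sum\lambda_j^2/2$. The total variation distance is then $2\Phi\big((\sum\lambda_j^2/8)^{1/2}\big)-1+o(1)$.

**(G4)** For a nonnegative form $R$, let $\operatorname{tr}_QR=\sum R(e_j)$, where $(e_j)$ is any $Q$-orthonormal basis. This trace decreases when $Q$ increases. If $|\sqrt{Q_1}-\sqrt{Q_2}|\le\sqrt R$, then
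$$\Delta(\mathsf S(Q_1),\mathsf S(Q_2))\lesssim(\operatorname{tr}_{Q_1}R)^{1/2}.$$
Indeed, we may assume that the trace is less than $1$. In a basis that diagonalizes both forms we then have $\lambda_j^2\le9R(e_j)$, and (G3) applies.

On $\mathcal P_k$ with $k\le p$, the trace of $\|h\|_2^2$ relative to $\|\Lambda h\|_2^2$ is
$$\sum_{0\le j<k}(1-j/p)^{-1}\lesssim k\ln p .\tag{11}$$

**Local models.** Fix $1/4<r<r'<\beta/(2\beta+1)$. Write $\mathsf X[s]$, $\mathsf G[s]$, $\mathsf W[s]$ for the experiments with $n=s/p$. In the last two, $n$ may be any positive real number.

Let $N\ge p^{1/4}$, $s\le N$ and $f_0\in\mathcal F_p$. Over the $f=f_0+h\in\mathcal F_p$ with $\|h\|_\infty\lesssim N^{-r}\ln p$, we have
$$\begin{gathered}\mathsf X[s]\approx\mathsf S\big(\tfrac s2I_{f_0}\big)\approx\mathsf S\big(\tfrac s2\|\Lambda D\Theta_{f_0}h\|_2^2\big)\approx\mathsf G[s],\\ \mathsf W[s]\approx\mathsf S\big(\tfrac s2\|h/f_0\|_2^2\big),\end{gathered}\tag{12}$$
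where $\approx$ means that the Le Cam distance is $O(p^{-c})$ for some $c>0$.

The first relation is Proposition 2. The second follows from (8), (9), (G4) and (11), with error $O(\varepsilon\sqrt{p\ln p})$. The last two follow from (G1), using (10) and the expansion of the logarithm, with error $O(N^{1/2-2r}\ln^2p)$. The relation for $\mathsf W$ does not require $f$ or $f_0$ to be a polynomial.

**Localization.** We need preliminary estimators in all three experiments.

**Lemma 1.** *In each of $\mathsf X[s]$ and $\mathsf G[s]$, with $s\ge p$, there is an estimator $\check f$ such that*
$$\sup_{f\in\mathcal F_p}\mathbb P_f\big(\|\check f-f\|_\infty>Cs^{-r'}\big)\lesssim1/p .$$
*The same holds in $\mathsf W[s]$, with $s\ge p^{1/4}$, over all of $\mathcal H(\beta,M')$.*

Let $\delta_{f_0}$ and $\Delta_{f_0}$ refer to the part of the parameter set within sup-distance $N^{-r}$ of its element $f_0$. Suppose that an experiment $\mathsf A$ has an estimator with error at most $N^{-r}/3$, outside an event of probability $O(1/p)$. Project this estimator on a finite $N^{-r}/3$-net of the parameter set, and apply the local kernel attached to the resulting point. This gives
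$$\delta(\mathsf A\otimes\mathsf B,\mathsf A\otimes\mathsf C)\le\sup_{f_0}\delta_{f_0}(\mathsf B,\mathsf C)+O(1/p).\tag{13}$$

Now let the parameter set lie in $\mathcal F_p$, and let $\mathsf B$ stand for $\mathsf G$ or $\mathsf W$. Split $n=n_1+n_2$ into integers $n_i\ge n/3$. Following Nussbaum [18], pass from $\mathsf X_{n_1,p}\otimes\mathsf X_{n_2,p}$ to $\mathsf X_{n_1,p}\otimes\mathsf B_{n_2,p}$, and then to $\mathsf B_{n_1,p}\otimes\mathsf B_{n_2,p}$. The last product is equivalent to $\mathsf B_{n,p}$ by sufficiency. By Lemma 1 and (13),
$$\Delta(\mathsf X_{n,p},\mathsf B_{n,p})\le\sum_{i=1}^2\sup_{f_0}\Delta_{f_0}(\mathsf X_{n_i,p},\mathsf B_{n_i,p})+O(1/p).\tag{14}$$

**Proof of Theorem 1.** Both experiments depend on $f$ only through $S_pf\in\mathcal F_p$. Apply (14) with $\mathsf B=\mathsf G$, and then (12). ∎

**Proof of Theorem 2.** The sample cannot localize the part of $f$ beyond lag $p$, so we take all preliminary estimators from white noise.

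Choose $0<\nu<1/12$ with $r<r'(1-4\nu)$. Put $N_k=Np^{-k\nu}$ for $0\le k\le K=\lceil2/(3\nu)\rceil$. Then
$$p^{1/4}\le N_K\le Np^{-2/3},\qquad N_{k+1}\ge N_k^{1-4\nu}.$$
With $s=N_k-N_{k+1}$, split $\mathsf W[N_k]$ into $\mathsf W[N_{k+1}]\otimes\mathsf W[s]$. By Lemma 1, the first factor localizes $f$ at radius $N_k^{-r}$.

Consider $f=f_0+h$ with $\|h\|_\infty\le N_k^{-r}$. We have $\|S_ph\|_\infty\lesssim N_k^{-r}\ln p$, and $I_{S_pf_0}(h)$ depends only on $S_ph$. So (12) gives
$$\mathsf G[s]\approx\mathsf S\big(\tfrac s2I_{S_pf_0}\big),\qquad\mathsf W[s]\approx\mathsf S\big(\tfrac s2\|h/f_0\|_2^2\big).$$
Since $\Lambda$ is a contraction and $\|f_0-S_pf_0\|_\infty\lesssim\varepsilon$, the bounds (7) and (8) yield
$$I_{S_pf_0}(h)\le(1+C\varepsilon)\|h/f_0\|_2^2 .$$
By (G3) on $\mathcal P_p$, dividing the form on the left by $1+C\varepsilon$ costs $O(\varepsilon\sqrt p)$. Then (G2) and (13) give
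$$\delta\big(\mathsf W[N_k],\ \mathsf W[N_{k+1}]\otimes\mathsf G[N_k-N_{k+1}]\big)=O(p^{-c}).$$

The number $K$ of steps is fixed, so $\delta(\mathsf W[N],\mathsf G[N-N_K])=O(p^{-c})$. The laws in $\mathsf G[N-N_K]$ and $\mathsf G[N]$ are at total variation distance $O(\sqrt p\,N_K/N)=O(p^{-1/6})$. Theorem 1 completes the proof. ∎

**Proof of Theorem 3.**

*Lower bound for $\alpha\le1$.* Here $n/p^\kappa=Np^{-2\alpha}$. Fix $K\ge2$ and a small $c>0$. The densities $1+cp^{-\alpha}\cos(kx)$, $p\le k<p+K$, belong to the class and have the same Toeplitz matrix. In white noise, the distances between their means are at least of order $\sqrt Np^{-\alpha}$.

Apply (2) to the identification of $k$ under the uniform prior. The choice $K=2$ gives the first assertion. If $n/p^\kappa\to\infty$, we get $\liminf\delta\ge1-1/K$ for every $K$.

*Lower bound for $\alpha>1$.* We use a counting loss, in the manner of Brown and Zhang [3]. Let $\phi$ be smooth and supported in $(0,1)$, with $\int_0^1\phi=0$ and $\int_0^1\phi^2=1$. Put
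$$d=\big\lfloor\min(cN^{1/(2\alpha+1)},p^{3/4})\big\rfloor,\qquad h_\tau(x)=\sqrt{\frac{2d}N}\sum_{k=0}^{d-1}\tau_k\,\phi\Big(\frac{d|x|}\pi-k\Big),\quad|x|\le\pi .$$
For $\tau\in\{-1,1\}^d$, the Hölder and Sobolev norms of order $\alpha$ of $h_\tau$ are $O(d^{\alpha+1/2}N^{-1/2})$. So $1+h_\tau$ belongs to the class if $c$ is small. Moreover, $\|h_\tau\|_\infty\lesssim N^{-r}$.

By (12) at $f_0=1$, the two experiments may be replaced by Gaussian shifts in $\tau$. The form is $\frac N2\|h_\tau\|_2^2=\sum\tau_k^2$ for white noise and $\frac N2\|\Lambda h_\tau\|_2^2$ for the sample.

For any $\tau\in\mathbb R^d$, the primitive of $h_\tau$ that vanishes at $0$ is periodic and has norm $C_\phi\|h_\tau\|_2/d$. Hence at least half of $\|h_\tau\|_2^2$ is carried by the frequencies $|j|\ge c_1d$, for some $c_1>0$. It follows that
$$\|\Lambda h_\tau\|_2^2\le\lambda^2\|h_\tau\|_2^2,\qquad\lambda^2=1-\frac{c_1d}{2p}.$$
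By (G2), it suffices to compare the observations $\lambda\tau_k+\xi_k$ with the observations $\tau_k+\xi_k$.

Take the uniform prior on the signs. The loss is $1$ if more than $t$ signs are guessed wrongly, and $0$ otherwise. The posterior is a product measure, so the coordinatewise sign rule is Bayes. Its number of errors is binomial with parameters $(d,\Phi(-\lambda))$ in the first model and $(d,\Phi(-1))$ in the second.

The two means differ by an amount of order $d^2/p$, and the standard deviations are of order $\sqrt d$. Also,
$$d^3/p^2\gtrsim\min\big\{(n/p^\kappa)^{3/(2\alpha+1)},\ p^{1/4}\big\}.$$
Take $t$ halfway between the means. The central limit theorem and (2) give both assertions.

*Upper bound.* Put $d=\lceil N^{1/(2\alpha+1)}\rceil$. The assumption forces $\alpha>1/2$, and it gives
$$Np^{-2\alpha}\to0,\qquad d^3/p^2\to0 .$$
In both classes $\|f-S_kf\|_2\lesssim k^{-\alpha}$. By (G1), replacing $f$ by $S_pf$ changes white noise by $o(1)$, and it leaves the sample unchanged. We therefore use the image of the class under $S_p$ as parameter set.

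By (12) and (14), it remains to compare the shifts with means $\sqrt{s/2}\,L_1h$ and $\sqrt{s/2}\,L_2h$, for $s\le N$, where
$$h=f-f_0,\qquad L_1h=h/f_0,\qquad L_2h=\Lambda D\Theta_{f_0}h .$$
For $f\in\mathcal F_p$, the maps $x\mapsto(1-t)x+t\omega_f^{-1}(x)$, $0\le t\le1$, have derivatives close to $1$. Integrating $u'$ along them and using (7), we get
$$\|u\circ\omega_f^{-1}-u\|_2\lesssim\|u'\|_2/p .\tag{15}$$
We also have $\|\Lambda u-u\|_2\le\|u'\|_2/p$. Taking $u=h/f_0$ and using (7) and (9), we find that $R=L_2-L_1$ satisfies
$$\|Rh\|_2\lesssim\varepsilon\|h\|_2+\|h'\|_2/p,\qquad h\in\mathcal P_p .$$

For a difference $h$ of two parameters, $\|(h-S_dh)'\|_2$ is $O(d^{1-\alpha})$ if $\alpha\ge1$ and $O(p^{1-\alpha})$ if $\alpha<1$. This follows by summing over dyadic blocks when $\alpha\ne1$, and from the Lipschitz bound when $\alpha=1$. Hence
$$\sqrt N\,\|R(h-S_dh)\|_2\lesssim\varepsilon\sqrt d+d^{3/2}/p+\sqrt Np^{-\alpha}\to0 .$$
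By (G1), we may replace $L_2$ by $L_1+RS_d$.

The trace of $\|RS_dh\|_2^2$ relative to $\|L_1h\|_2^2\asymp\|h\|_2^2$ is $O(d\varepsilon^2+d^3/p^2)$, which tends to $0$. We conclude by (G4). ∎

*Remark.* For $1/2<\alpha\le1$, the threshold is the same if one keeps only the identifiable densities $f\in\mathcal P_p$. When $Np^{-2\alpha}$ is bounded below, the class contains $1$ and $1+cN^{-1/2}\cos(\lfloor p/2\rfloor x)$ for small $c$. By (12), their squared distance in the sample is asymptotically half of that in white noise.

**Proof of Theorem 4.** Put $T=(\ln N)/(2A)$. Passing to a subsequence, assume that $T^3/(24p^2)\to b_0^2$, with $b_0\in[0,\infty]$. The argument of $\Phi$ in the theorem then tends to $b_0$.

*Lower bound.* Let $0<b<b_0$ and $d=\lfloor(24b^2p^2)^{1/3}\rfloor$. For large $p$ we have $d\le(1-\eta)T$ with some $\eta>0$, and $\ln N\gtrsim p^{2/3}$.

Let $\sigma_0=1$, draw $\sigma_1,\dots,\sigma_d$ independently from $\mathcal N(0,p^2/N)$, and let the other covariances vanish. Then
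$$\mathbb E\sum_{j\ge1}e^{2Aj}\sigma_j^2\lesssim p^2N^{-\eta}\to0,\qquad\mathbb E\|f-1\|_\infty\lesssim p^2N^{-1/2}=o(N^{-r}).$$
So, with probability tending to $1$, the density $f$ lies in the class and in the range of (12). Conditioning the prior on this event changes Bayes risks by $o(1)$. We may thus compute with the Gaussian prior and the two linear models of (12).

The posterior laws of the $\sqrt N\sigma_j$ are independent and normal. Their precisions are $1+p^{-2}$ in white noise and $1-j/p+p^{-2}$ in the sample. Let $\mu_1$ and $\mu_2$ be the two centered posterior laws. The set $K=\{d\mu_1/d\mu_2\ge1\}$ is a centered ellipsoid.

For a decision $a\in\mathbb R^d$, use the loss $\mathbf 1\{\sqrt N(\sigma-a)\notin K\}$. By Anderson's inequality [1], translating $K$ cannot increase its measure under $\mu_i$. The Bayes risks are therefore $1-\mu_i(K)$, and their difference is $\|\mu_1-\mu_2\|_{TV}$.

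Since $\sum_{j\le d}(j/p)^2\to8b^2$, this difference tends to $2\Phi(b)-1$ by (G3). Use (2) and let $b\uparrow b_0$.

*Upper bound.* We may assume $b_0<\infty$. By Theorem 2, only $\delta(\mathsf X_{n,p},\mathsf W_{n,p})$ has to be bounded. If $N$ is bounded by a power of $p$, Theorem 3 with a large Hölder exponent gives $\Delta\to0$. So assume $\ln N/\ln p\to\infty$.

Put $d=\lceil T+\ln p\rceil=O(p^{2/3})$. We have $\sqrt N\|f-S_df\|_2\lesssim p^{-A}$. By (G1) and the total variation bound in (G3), replacing $f$ by $S_df$ changes both experiments by $o(1)$.

Use $\lceil n/p\rceil$ vectors for the estimator of Lemma 1. Its error is $O((N/p)^{-r'})=o(N^{-r})$. By (12) and (13), it suffices to compare two forms on $\mathcal P_d$:
$$Q_1(h)=\|h/f_0\|_2^2,\qquad Q_2(h)=\Big(1-\frac{\lceil n/p\rceil}n\Big)I_{f_0}(h).$$

Let $h\in\mathcal P_{j+1}$ with $j<d$. Put $u=h/f_0$, $v=u\circ\omega_{f_0}^{-1}$ and $k=\lceil\sqrt p\rceil$. The second derivative of $1/f_0$ is uniformly bounded, so $\|1/f_0-S_k(1/f_0)\|_\infty\lesssim1/k$. Together with (15), this gives
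$$\|u-S_{j+k}u\|_2\lesssim p^{-1/2}\|u\|_2,\qquad\|v-u\|_2\lesssim p^{-1/3}\|u\|_2 .$$
Therefore
$$0\le\|v\|_2^2-\|\Lambda v\|_2^2\le\Big(\sqrt{\frac{j+k}p}+Cp^{-1/3}\Big)^2\|u\|_2^2\le\Big(\frac jp+C'p^{-1/2}\Big)\|u\|_2^2 .$$
By (7) and (8), $\|v\|_2^2=(1+O(\varepsilon))\|u\|_2^2$ and $I_{f_0}(h)=\|\Lambda v\|_2^2+O(\varepsilon\|u\|_2^2)$.

Let $\lambda_0\le\dots\le\lambda_{d-1}$ be the eigenvalues of $Q_1-Q_2$ relative to $Q_1$. The min–max principle gives
$$-Cp^{-1/2}\le\lambda_j\le j/p+Cp^{-1/2}.$$
Thus $\max|\lambda_j|\to0$ and $\sum\lambda_j^2\le d^3/(3p^2)+o(1)=8b_0^2+o(1)$. By (G3), $\limsup\delta(\mathsf X_{n,p},\mathsf W_{n,p})\le2\Phi(b_0)-1$. ∎

## 6 Supplementary material

### 6.1 Additional proofs for the results in Section 2

The classical inequalities for trigonometric polynomials and conjugate functions used below can be found in [21, 22].

**Proof of Proposition 1.** Write $g=\ln f$ and $\omega=\omega_f$.

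*Proof of (7).* Stechkin's inequality $\|f'\|_\infty\le\frac p2\|f(\cdot+\pi/p)-f\|_\infty$ and Bernstein's inequality give $\|f'\|_\infty\lesssim p^{1-\beta}$ and $\|f''\|_\infty\lesssim p^{2-\beta}$. The same bounds then hold for $g$. The formula
$$\tilde v(x)=\frac1{2\pi}\int_0^\pi\big(v(x-t)-v(x+t)\big)\cot(t/2)\,dt$$
shows that $\|\tilde g\|_\infty\lesssim1$, since $g$ is Hölder continuous. Splitting the integral at $t=1/p$ also gives
$$\|\tilde v\|_\infty\lesssim\|v\|_\infty\ln p+\|v'\|_\infty/p .\tag{16}$$
Taking $v=g'$ completes (7).

*Proof of (8).* We first approximate $f$ by an autoregressive density. Let $q\in\mathcal P_p$ be the Fejér mean of $1/f$. Then $1/M'\le q\le M'$, $\|q\|_{C^\beta}\lesssim1$ and $\|q-1/f\|_\infty\lesssim p^{-\beta}$. Put
$$f_*=1/q,\qquad\omega_*(x)=x+\widetilde{\ln f_*}(x)/p .$$
The argument for (7), applied to $q$, and (16), applied to $\ln(f_*/f)$, give
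$$\|\omega_*'-1\|_\infty\lesssim\varepsilon,\qquad\|\omega_*-\omega\|_\infty\lesssim\varepsilon/p .\tag{17}$$
The matrix $T_p(f)$ lies between $(1-C\varepsilon)T_p(f_*)$ and $(1+C\varepsilon)T_p(f_*)$. Hence $I_f=(1+O(\varepsilon))I_{f_*}$.

Let $k$ run over $-(p-1)/2,\dots,(p-1)/2$ in unit steps. In complex $L_2(m)$, let $\Pi_*$ be the orthogonal projection on the span of the functions $\sqrt{f_*}\,e^{ikx}$, whose Gram matrix is $T_p(f_*)$. Let $\Pi$ be the projection on the span of the orthonormal functions $\sqrt{\omega'}\,e^{ik\omega}$. Write $M_u$ for multiplication by $u$, and put $u=h/f$. In Hilbert–Schmidt norm,
$$pI_{f_*}(h)=\|\Pi_*M_{hq}\Pi_*\|_{HS}^2,\qquad p\|\Lambda(u\circ\omega^{-1})\|_2^2=\|\Pi M_u\Pi\|_{HS}^2 .\tag{18}$$

We compute the kernels of the two projections. By the Fejér–Riesz theorem, $q=|a(e^{ix})|^2$ for a polynomial $a$ of degree less than $p$, with $a(0)>0$ and no zero in the closed unit disc. Thus $a(e^{ix})=\sqrt q\,\exp(i\,\widetilde{\ln q}/2)$.

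On the circle, the orthonormal polynomial of degree $p$ for the weight $1/q$ is $z^p\overline{a(z)}$. By the Christoffel–Darboux formula [20, Chapter XI], the reproducing kernel of the polynomials of degree less than $p$ is
$$\frac{a(z)\overline{a(\zeta)}-(z\bar\zeta)^p\,\overline{a(z)}a(\zeta)}{1-z\bar\zeta},\qquad|z|=|\zeta|=1 .$$
Take $z=e^{ix}$ and $\zeta=e^{iy}$, and multiply by $\sqrt{f_*(x)f_*(y)}\,e^{-i(p-1)(x-y)/2}$. The kernels of $\Pi_*$ and $\Pi$ are then
$$K_*(x,y)=\frac{\sin\frac{p(\omega_*(x)-\omega_*(y))}2}{\sin\frac{x-y}2},\qquad K(x,y)=\sqrt{\omega'(x)\omega'(y)}\;\frac{\sin\frac{p(\omega(x)-\omega(y))}2}{\sin\frac{\omega(x)-\omega(y)}2}.$$

Both kernels are multiplied by $(-1)^{p-1}$ when $x$ moves by $2\pi$, so we may assume $t=|x-y|\le\pi$. By (7) and (17), the sines in the numerators differ by $O(\varepsilon\min(1,pt))$. The ratio of the denominators and the square root are both $1+O(\varepsilon)$. Hence
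$$|K_*(x,y)-K(x,y)|\lesssim\varepsilon\min(p,1/t).$$
Integrating the square in $x$ gives $\|(\Pi_*-\Pi)M_u\|_{HS}^2\lesssim p\varepsilon^2\|u\|_2^2$. Since $K_*(y,y)=p\omega_*'(y)$, we also have $\|\Pi_*M_v\|_{HS}^2\lesssim p\|v\|_2^2$ for every bounded $v$. Now write
$$\Pi_*M_{hq}\Pi_*-\Pi M_u\Pi=\Pi_*M_{hq-u}\Pi_*+(\Pi_*-\Pi)M_u\Pi_*+\Pi M_u(\Pi_*-\Pi).$$
Each term has Hilbert–Schmidt norm $O(\sqrt p\,\varepsilon\|h\|_2)$. With (18), this proves (8).

*Proof of (9) and (10).* A dot denotes differentiation along $f+sh$. Put $w=h/f$. Then
$$\dot g=w,\qquad\dot w=-w^2,\qquad\dot\omega=\tilde w/p,\qquad\partial_s(\omega'e^{-ij\omega})=\partial_x(\dot\omega e^{-ij\omega}).$$
Differentiate $\theta_j=\int g\,\omega'e^{-ij\omega}dm$ and integrate by parts. This gives
$$\dot\theta_j=\int Fe^{-ij\omega}dm,\qquad\ddot\theta_j=\int\Big(\dot F-\frac{ij}p\,\tilde wF\Big)e^{-ij\omega}dm,$$
where
$$F=w\omega'-\frac{g'\tilde w}p,\qquad\dot F=-w^2\omega'+\frac{w\tilde w'-w'\tilde w+g'\,\widetilde{w^2}}p .$$
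Parseval's identity in the variable $\omega(x)$ shows that
$$\sum_j\Big|\int ve^{-ij\omega}dm\Big|^2=\int\frac{|v|^2}{\omega'}\,dm\lesssim\|v\|_2^2 .$$
The term $w\omega'$ of $F$ yields the coefficients of $w\circ\omega^{-1}$. The other term has norm $O(\varepsilon\|h\|_2)$. This proves (9).

We have $\|w\|_\infty\lesssim\|h\|_\infty$ and $\|w'\|_\infty\lesssim p\|h\|_\infty$. Conjugation is bounded on $L_2$ and $L_4$, so $\|\dot F\|_2+\|\tilde wF\|_2\lesssim\|h\|_\infty^2$. Since $|j|<p$, this proves (10) for $k=h$. The general case follows by polarization. ∎

**Proof of Proposition 2.** We represent the sample by its Föllmer diffusion [10]. The drift is nearly linear in $h$, with a random design, and we replace this design by an isometry. Related martingale embeddings are used for central limit theorems in [7]. Reiß [19] showed, for regression, that a random design should be orthonormalized with priority to low frequencies. A weighted polar decomposition plays here the role of his Gram–Schmidt procedure.

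*Step 1: the diffusion.* For $v\in\mathcal P_p$, define the symmetric $N\times N$ matrix
$$H(v)=I_n\otimes T_p(f_0)^{-1/2}T_p(v)T_p(f_0)^{-1/2}.$$
Its operator norm is at most $M'\|v\|_\infty$. Equip $\mathcal P_p$ with the inner product $\langle v,v'\rangle=\operatorname{tr}H(v)H(v')$, so that $|v|^2=NI_{f_0}(v)$.

After a known linear transformation, the sample is a vector $Z\sim\mathcal N(0,I+H)$, where $H=H(h)$ has norm at most $1/2$. It is equivalent to observe $V_t=tZ+B^0_t$, $0\le t\le1$, where $B^0$ is an independent Brownian bridge in $\mathbb R^N$.

The covariance of $V$ is $\min(s,t)I+stH$. The process $(I+tH)\int_0^t(I+sH)^{-1}dW_s$ has the same covariance. So the law $\mathbb P_h$ of $V$ is that of the solution of
$$dV_t=H(I+tH)^{-1}V_t\,dt+dW_t,\qquad V_0=0 .$$

*Step 2: an exact Gaussian shift on the same path space.* Decompose $\mathcal P_p$ orthogonally as $E_0\oplus\dots\oplus E_J$, with $J=\lceil\log_2p\rceil$ and
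$$E_0\oplus\dots\oplus E_\ell=\mathcal P_{\min(2^\ell,p)}.$$
Let $\Omega$ be multiplication by $2^{-\ell/2}$ on $E_\ell$.

For $z\in\mathbb R^N$, define $U_z:\mathcal P_p\to\mathbb R^N$ by $U_zv=H(v)z$. This map is injective when the first block of $z$ is the first column of $T_p(f_0)^{1/2}$. Its minors are polynomials in $z$, so it is injective for almost every $z$. For such $z$, take the polar decomposition
$$U_z\Omega=O_zP_z,\qquad P_z=(\Omega\Gamma_z\Omega)^{1/2},\qquad\Gamma_z=U_z^*U_z .$$
The map $O_z:\mathcal P_p\to\mathbb R^N$ is an isometry. For the remaining $z$, let $O_z$ be a fixed isometry.

Put $z_t=V_t/\sqrt t$ and
$$Y=\int_0^1\sqrt t\;O_{z_t}^*\,dV_t .$$
Under Wiener measure this integral has a deterministic bracket, so $Y\sim\mathcal N(0,\frac12\mathrm{Id})$. Let $\mathbb Q_h$ have density $\exp(\langle h,Y\rangle-|h|^2/4)$ with respect to Wiener measure. Then $Y$ is sufficient for $(\mathbb Q_h)$, and this experiment is exactly equivalent to $\mathsf S(\frac N2I_{f_0})$.

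By Girsanov's theorem, $V$ has drift $\sqrt t\,O_{z_t}h$ under $\mathbb Q_h$. The two drifts differ by
$$\sqrt t\,\big\{(U_{z_t}-O_{z_t})h-tH^2(I+tH)^{-1}z_t\big\}.$$
Under $\mathbb P_h$ we have $z_t\sim\mathcal N(0,I+tH)$, and $\operatorname{tr}H^4\lesssim N\rho^4$. The Kullback–Leibler divergence therefore satisfies
$$\mathrm{KL}(\mathbb P_h,\mathbb Q_h)\lesssim N\rho^4+\sup_{0<t\le1}\mathbb E\,|(U_{z_t}-O_{z_t})h|^2 .\tag{19}$$

*Step 3: a deterministic inequality.* Drop the index $z$. Let $v\in E_\ell$ and $\eta=2^{-\ell/2}$. Since $\Omega v=\eta v$,
$$(U-O)v=\eta^{-1}O(P-\eta)v,\qquad(P^2-\eta^2)v=\eta\,\Omega(\Gamma v-v).$$
Hence
$$|(U-O)v|=|(P+\eta)^{-1}\Omega(\Gamma v-v)| .$$
For any $v'\in\mathcal P_p$, write $\Gamma v-v=\Gamma(v-v')+(\Gamma v'-v)$. We have $\Omega\Gamma=PO^*U$. The operators $(P+\eta)^{-1}P$ and $\eta(P+\eta)^{-1}$ are contractions. Thus
$$|(U-O)v|\le|U(v-v')|+2^{\ell/2}\,|\Omega(\Gamma v'-v)| .\tag{20}$$

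*Step 4: second moments.* Let $z\sim\mathcal N(0,I+tH)$ and $\bar\Gamma=\mathbb E\Gamma$. Since $\langle v,\bar\Gamma v\rangle=\operatorname{tr}\{H(v)(I+tH)H(v)\}$, we have $\|\bar\Gamma-\mathrm{Id}\|\le M'\rho\le1/2$. Choose $v'=\bar\Gamma^{-1}v$ in (20). Then
$$|v'|\le2|v|,\qquad\mathbb E|U(v-v')|^2\lesssim\rho^2|v|^2,$$
and $\Gamma v'-v$ is centered.

For $e\in\mathcal P_p$, the variable $\langle e,\Gamma v'\rangle=z^\top H(e)H(v')z$ has variance at most a constant times
$$R(e)=\|H(e)H(v')\|_F^2 .$$
The sum of $R$ over an orthonormal basis of $E_k$ is at most the trace of $R$ on $\mathcal P_{\min(2^k,p)}$. Since $|e|^2\gtrsim N\|\Lambda e\|_2^2$, this trace can be bounded in the cosine basis, where $R(\cos j\,\cdot)\le M'^2|v'|^2$. By (11), it is $O(2^k|v|^2\ln p/N)$.

Multiplying by $2^{-k}$ and summing over $k$ gives $\mathbb E|\Omega(\Gamma v'-v)|^2\lesssim|v|^2\ln^2p/N$. So (20) becomes
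$$\big(\mathbb E|(U-O)v|^2\big)^{1/2}\lesssim\big(\rho+2^{\ell/2}N^{-1/2}\ln p\big)\,|v|,\qquad v\in E_\ell .$$

Let $h_\ell$ be the component of $h$ in $E_\ell$. We have $|h_\ell|\le|h|$, and $|h_\ell|\le|h-S_{2^{\ell-1}}h|$ for $\ell\ge1$. By Jackson's inequality, $|h_\ell|\lesssim\sqrt N\min(\rho,2^{-\ell\beta})$. As $\beta>1/2$,
$$\sum_\ell2^{\ell/2}\min(\rho,2^{-\ell\beta})\lesssim\rho^{1-1/(2\beta)}.$$
Minkowski's inequality now yields
$$\big(\mathbb E|(U-O)h|^2\big)^{1/2}\lesssim\big(\sqrt N\rho^2+\rho^{1-1/(2\beta)}\big)\ln p .$$
We conclude by (19) and Pinsker's inequality. ∎

**Proof of Lemma 1.** The supremum of a trigonometric polynomial of degree less than $d$ is at most twice its maximum over a suitable grid of $O(d)$ points. A centered Gaussian polynomial of degree at most two exceeds $t$ standard deviations with probability at most $Ce^{-ct}$. So pointwise variance bounds give uniform error bounds, at the cost of a factor $\ln s$, outside an event of probability $O(1/p)$. Such factors are absorbed because $r'<\beta/(2\beta+1)$.

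*White noise.* Estimate $\ln f$ from its first $d=\lceil s^{1/(2\beta+1)}\rceil$ observed coefficients. The bias is $O(d^{-\beta}\ln d)$ and the pointwise variance is $O(d/s)$. Then exponentiate.

*The sample.* From now on let $d=\min(p,\lceil s^{1/(2\beta+1)}\rceil)$ and $n=s/p$. Put
$$\check\sigma_j=\frac1{n(p-j)}\sum_{k=1}^n\sum_{l=1}^{p-j}X_{k,l}X_{k,l+j},\qquad\check f(x)=\sum_{|j|<d}\check\sigma_{|j|}e^{ijx}.$$
The bias is $O(d^{-\beta}\ln d)$ if $d<p$, and zero if $d=p$. The variable $\check f(x)$ is an average of $n$ independent quadratic forms, whose matrix has squared Frobenius norm at most $\sum_{|j|<d}(p-|j|)^{-1}$. By (11), its variance is $O(d\ln p/s)$.

*The model $\mathsf G$.* Split it into two independent copies of $\mathsf G[s/2]$. In the first copy, $\sum_{|j|<d}Y_{|j|}e^{ijx}$ has mean $S_d(g\circ\omega_f^{-1})$ and pointwise variance $O(d\ln p/s)$. By (7), this mean is within $O(d^{-\beta}\ln p)$ of $g=\ln f$.

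Exponentiate and take a nearest point $f_1$ of $\mathcal F_p$. Gaussian tail bounds give $\|f_1-f\|_\infty\le Cd^{-\beta}\ln p$ with probability $1-O(1/p)$. This suffices if $d<p$.

If $d=p$, we remove the remaining bias by inverting $\Theta$ near $f_1$. Put $\mathcal J=D\Theta_{f_1}$. On $\mathcal P_p$ we have $\|h\|_2\le\sqrt p\,\|\Lambda h\|_2$, and $\varepsilon\sqrt p\to0$. So (8) and (9) give $\|\Lambda\mathcal Jh\|_2\gtrsim\|\Lambda h\|_2$. By the Cauchy–Schwarz inequality and (11),
$$\|\mathcal J^{-1}v\|_\infty\lesssim\sqrt{p\ln p}\;\|\Lambda v\|_2,\qquad v\in\mathcal P_p .\tag{21}$$

Let $\mathcal B$ be the convex set of elements of $\mathcal F_p$ within $Cp^{-\beta}\ln p$ of $f_1$. For $f_2,f_3\in\mathcal B$, the bounds (10) and (21) give
$$\big\|\mathcal J^{-1}(\Theta(f_2)-\Theta(f_3))-(f_2-f_3)\big\|_\infty\lesssim\varepsilon\sqrt{p\ln p}\;\|f_2-f_3\|_\infty .$$
For large $p$, the left side is therefore at most $\frac12\|f_2-f_3\|_\infty$.

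Write the second copy as $\mathbf Y=\Theta(f)+\zeta$, where $\frac{\sqrt s}2\Lambda\zeta$ is standard Gaussian in $\mathcal P_p$. Let $\check f$ minimize $\|\mathcal J^{-1}(\mathbf Y-\Theta(\cdot))\|_\infty$ over $\mathcal B$. If $f\in\mathcal B$, then $\|\check f-f\|_\infty\le4\|\mathcal J^{-1}\zeta\|_\infty$.

Given $f_1$, the pointwise variance of $\mathcal J^{-1}\zeta$ is $O(p\ln p/s)$ by (21). Since $p\lesssim s^{1/(2\beta+1)}$ in this case, the required bound follows. ∎

### 6.2 Proofs of the results in Section 4

**Proof of Corollary 1.** The null and the alternatives are bounded in $H^\alpha$ and bounded away from zero, so Theorems 1 and 2 apply.

In white noise, the problem reduces to the observations $v_j+N^{-1/2}\xi_j$. Its minimax total error is $2\Phi(-Nb(\psi)/2)+o(1)$, by Ermakov [8]; see also [15]. Theorem 2 gives the lower bound.

For the upper bound we work in $\mathsf G_{n,p}$. Put $v=\ln(f/f_0)$, $g_0=\ln S_pf_0$ and $\bar v=\ln S_pf-g_0$. Then
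$$\Theta(f)-\Theta(f_0)=S_p\big(\bar v\circ\omega_f^{-1}+g_0\circ\omega_f^{-1}-g_0\circ\omega_{f_0}^{-1}\big).$$
We have $\|\bar v-v\|_2\lesssim p^{-\alpha}=o(\psi)$, and $\bar v$ is bounded in $H^\alpha$. By (15) and interpolation,
$$\|\bar v\circ\omega_f^{-1}-\bar v\|_2\lesssim\|\bar v\|_2^{1-1/\alpha}/p=o(\|v\|_2).$$
By (7) and (3),
$$\|g_0\circ\omega_f^{-1}-g_0\circ\omega_{f_0}^{-1}\|_2\lesssim p\varepsilon\|\omega_f-\omega_{f_0}\|_2\le\varepsilon\|\bar v\|_2 .$$
Hence $\|\Theta(f)-\Theta(f_0)-S_pv\|_2=o(\|v\|_2)$, uniformly over the alternative.

Take the weights of [8, 5]:
$$k_j=\big(1-(j/T)^{2\alpha}\big)_+,\qquad T^{2\alpha}=(4\alpha+1)L/\psi^2 .$$
Then $T\to\infty$, $T=o(p)$, and
$$\sum k_jv_j^2\ge\sum v_j^2-LT^{-2\alpha}\ge\frac{4\alpha}{4\alpha+1}\sum v_j^2,\qquad2\sum k_j^2\sim\frac{16\alpha^2T}{(2\alpha+1)(4\alpha+1)} .$$
Consider the statistic
$$\Big(2\sum k_j^2\Big)^{-1/2}\sum_{1\le j<T}k_j\big\{n(p-j)(Y_j-\theta_j(f_0))^2-1\big\}.$$
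Under the null it is asymptotically standard normal. Under an alternative it is the sum of three terms: a variable with the null law, a constant $\mu\ge(1-o(1))Nb(\psi)$, and a centered variable of variance $O(\mu/\sqrt T)$.

Rejecting when the statistic exceeds $Nb(\psi)/2$ gives the stated total error. Theorem 1 transfers this test to the sample. ∎

**Proof of Proposition 3.** Take $f_0=|1+ae^{ix}|^2$ and $h=2cn^{-1/2}\cos((p-1)x)$, with small fixed $a,c>0$. Since $n\ge p^{2\alpha}$, both $f_0$ and $f_0+h$ lie in $\mathcal H(\alpha,M)$, and $\|h\|_\infty\lesssim N^{-r}$.

By (12), the sample restricted to these two points is asymptotically a Gaussian shift. With $K=T_p(f_0)^{-1}$, its squared distance is
$$\frac N2I_{f_0}(h)=c^2(K_{11}^2+K_{1p}^2).$$
Since $\det T_p(f_0)=(1-a^{2p+2})/(1-a^2)$, Cramer's rule gives $K_{11}\to1$ and $|K_{1p}|\le a^{p-1}$. The squared distance therefore tends to $c^2$.

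In $\mathsf G^0_{n,p}$, the coordinate $j=p-1$ alone contributes the squared distance
$$c^2\Big(\int\frac{dm}{f_0}\Big)^2+o(1)=\frac{c^2}{(1-a^2)^2}+o(1).$$
So the Bayes risks for testing $f_0$ against $f_0+h$ stay apart in the two experiments, and (2) applies. ∎
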